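\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf A short proof of the Hilberdink--T\'oth theorem on the least common multiple of $k$ integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hilberdink and T\'oth evaluated $\sum_{n_1,\ldots,n_k\le x} f([n_1,\ldots,n_k])$ asymptotically, where the brackets denote the least common multiple and $f$ is a multiplicative function resembling $n^r$, $r>-1$. We give a short, self-contained proof of their theorem. The whole error is bounded by one series of nonnegative terms, weighted by a power of the least common multiple, and this series is estimated by the triangle inequality for all $r>-1$ at once. The argument also raises the saving in the exponent from $\frac12\min(r+1,1)$ to $\min(r+1,\frac12)$, an improvement whenever $r<0$.
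\end{abstract}

\section{Introduction}

Throughout, $k\ge2$ is a fixed integer, $x\ge1$ is real and $p$ is a prime. For $\bn=(n_1,\ldots,n_k)\in\N^k$ we write $[\bn]$ for the least common multiple (lcm) of the coordinates, $\gcd(\bn)$ for their greatest common divisor and $\langle\bn\rangle=n_1\cdots n_k$ for their product. For a vector $\nu=(\nu_1,\ldots,\nu_k)$ of nonnegative integers we put $|\nu|=\nu_1+\cdots+\nu_k$ and $p^\nu=(p^{\nu_1},\ldots,p^{\nu_k})$, and $\sum_\nu$ runs over all such vectors. Relations such as $\bn\le x$, $\bd\mid\bn$ and $\lambda\le\nu$ are meant coordinatewise.

We are concerned with the sum
\begin{equation}\label{sum}
\sum_{\bn\le x} f([\bn]).
\end{equation}
When $f$ is a power and $k=2$, its study goes back to Ces\`aro, and a formula with remainder is due to Diaconis and Erd\H os \cite{DE}. Fern\'andez and Fern\'andez \cite{FF} found the main term for $k=3$ and positive integral powers. Hilberdink and T\'oth \cite[Th.~2.1]{HT} then treated every $k$, with a power saving in the error, for the class of multiplicative functions recalled in Section~2.

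Their proof was adapted to a generalized lcm by Chaubey and Goel \cite{CG}, and their main lemma was applied to sums over balls by Heyman and T\'oth \cite{HeyT}. Two other approaches give results of a different scope. Bostan, Marynych and Raschel \cite{BMR} obtained limit laws for $f([\bn])$ by probabilistic arguments, without an error term for \eqref{sum}. For the particular function $f(n)=n^r$, Kim \cite[Th.~1.2]{Kim} counted pairwise coprime tuples and reached the relative error $x^{-\min((r+1)/2,\,1)}$ times a power of $\log x$. For this function and $r>0$, his estimate is sharper than those of \cite{HT} and of the present note.

The proof in \cite{HT} has three stages. First, $k$ zeta factors are removed from a multiple Dirichlet series and a region of convergence is found for the quotient, by one argument for $r\ge0$ and another for $r<0$. Next, a product of $k$ power sums is multiplied out and the resulting $2^k-1$ error terms are estimated. Finally, a truncated series is completed by estimating $2^k-1$ tails.

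We keep the convolution identity that underlies their proof, and replace the three stages by the convergence of the single series
\[
\sum_{\bd\in\N^k}\frac{|h(\bd)|}{\langle\bd\rangle}\,[\bd]^{\theta},
\]
where $h$ is the M\"obius transform of $f([\bn])/\langle\bn\rangle^r$. Two observations make this possible. The first is that each $\bd$, however large, contributes its expected amount to \eqref{sum} with relative error $O(([\bd]/x)^\theta)$, so nothing has to be truncated. The second is that the local values $h(p^\nu)$ with $|\nu|\ge2$ can be bounded trivially, in the same way for every $r$. The weight $[\bd]^\theta$ also accounts for the better exponent. The region of convergence in \cite{HT} corresponds to the weight $\langle\bd\rangle^\theta$, which at $\bd=(p,p,1,\ldots,1)$ is $p^{2\theta}$ instead of $p^\theta$.

The tools are classical. Computing a mean value from the M\"obius transform is Wintner's method, extended to several variables by Ushiroya \cite{Ush}. Majorizing a cutoff by a power is Rankin's trick. The closest use of it that we know is in the proof of \cite[Th.~3.1]{HeyT}, where it is combined with a uniform lattice point count; the applications to the lcm in that paper rest on \cite[Lemma~3.1]{HT}. The quantity $|\nu|-\max\nu$, which governs our local bound, is also central to \cite{BMR} and \cite{Kim}. No result of these papers is used below.

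\section{Main results}

As in \cite{HT}, a multiplicative function $f:\N\to\mathbb{C}$ belongs to the class $\cA_r$ if, for some constant $C\ge1$ and all primes $p$,
\begin{align}
|f(p)-p^r|&\le Cp^{r-1/2}, \tag{i}\label{i}\\
|f(p^m)|&\le Cp^{mr}\qquad(m\ge0). \tag{ii}\label{ii}
\end{align}
In \cite{HT} condition \eqref{ii} is imposed only for $m\ge2$. The class is the same, because the cases $m=0,1$ follow from $f(1)=1$ and \eqref{i} on enlarging $C$.

\begin{theorem}\label{Th1}
Let $r>-1$, $f\in\cA_r$ and $\eta=\min(r+1,\frac12)$. For each $\varepsilon>0$ we have
\begin{equation}\label{form1}
\sum_{\bn\le x} f([\bn])=C_{f,k}\frac{x^{k(r+1)}}{(r+1)^k}+O\bigl(x^{k(r+1)-\eta+\varepsilon}\bigr)
\end{equation}
and
\begin{equation}\label{form2}
\sum_{\bn\le x}\frac{f([\bn])}{\langle\bn\rangle^r}=C_{f,k}\,x^k+O\bigl(x^{k-\eta+\varepsilon}\bigr),
\end{equation}
with
\[
C_{f,k}=\prod_p\Bigl(1-\frac1p\Bigr)^k\sum_\nu\frac{f(p^{\max\nu})}{p^{(r+1)|\nu|}}.
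\]
\end{theorem}

Since $\eta\ge\frac12\min(r+1,1)$, with strict inequality for $r<0$, this contains \cite[Th.~2.1]{HT}. The same proof gives the companion result \cite[Th.~2.2]{HT}, which is the case $r\ge0$ of the next theorem.

\begin{theorem}\label{Th2}
Let $r>-1+\frac1k$, $f\in\cA_r$ and $\eta=\min(1+\frac{kr}{k-1},\frac12)$. For each $\varepsilon>0$ we have
\[
\sum_{\bn\le x} f\Bigl(\frac{[\bn]}{\gcd(\bn)}\Bigr)=D_{f,k}\frac{x^{k(r+1)}}{(r+1)^k}+O\bigl(x^{k(r+1)-\eta+\varepsilon}\bigr),
\]
with
\[
D_{f,k}=\prod_p\Bigl(1-\frac1p\Bigr)^k\sum_\nu\frac{f(p^{\max\nu-\min\nu})}{p^{(r+1)|\nu|}}.
\]
\end{theorem}

For $f(n)=n^r$ with $-1<r<0$, Theorem \ref{Th1} also improves the exponent in \cite[Th.~1.2]{Kim}. We single out the following range.

\begin{corollary}\label{Cor}
Let $-1<r\le-\frac12$ and $f(n)=n^r$. For each $\varepsilon>0$ we have
\[
\sum_{\bn\le x}[\bn]^r=C_{f,k}\frac{x^{k(r+1)}}{(r+1)^k}+O\bigl(x^{(k-1)(r+1)+\varepsilon}\bigr).
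\]
For $k=2$ the exponent $r+1$ in the error term cannot be lowered.
\end{corollary}

\section{Proofs}

Let $r$, $f$ and $\eta$ be as in Theorem \ref{Th1}. We may assume that $\varepsilon<\eta$, and we put $\theta=\eta-\varepsilon$. Implied constants in this section depend only on $k$, $r$ and $C$.

The function $F(\bn)=f([\bn])/\langle\bn\rangle^r$ is multiplicative: if $\bn=\prod_p p^{\nu(p)}$ coordinatewise, then $F(\bn)=\prod_pF(p^{\nu(p)})$. Let $h$ be the multiplicative function on $\N^k$ whose local values are given by the identity of formal power series
\begin{equation}\label{hdef}
\sum_\nu h(p^\nu)X^\nu=(1-X_1)\cdots(1-X_k)\sum_\nu F(p^\nu)X^\nu,
\end{equation}
where $X^\nu=X_1^{\nu_1}\cdots X_k^{\nu_k}$. Dividing by the factors $1-X_i$ gives $F(p^\nu)=\sum_{\lambda\le\nu}h(p^\lambda)$, and multiplying over the primes gives
\begin{equation}\label{conv}
F(\bn)=\sum_{\bd\mid\bn}h(\bd).
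\end{equation}

\begin{lemma}\label{Lem}
The series $\displaystyle W=\sum_{\bd\in\N^k}\frac{|h(\bd)|}{\langle\bd\rangle}[\bd]^\theta$ converges.
\end{lemma}

\begin{proof}
Write $t=|\nu|$ and $m=\max\nu$. By \eqref{ii} and the inequality $-r\le1-\eta$,
\begin{equation}\label{local}
|F(p^\nu)|\le Cp^{(1-\eta)(t-m)}.
\end{equation}
The right side is nondecreasing in each coordinate of $\nu$, since $t-m=\min_i\sum_{j\ne i}\nu_j$. By \eqref{hdef}, $h(p^\nu)$ is a sum of at most $2^k$ numbers $\pm F(p^\lambda)$ with $\lambda\le\nu$, so it satisfies \eqref{local} with $2^kC$ in place of $C$. As $1-\theta\ge\eta$, the term of $W$ at $\bd=p^\nu$, $\nu\ne0$, is therefore
\[
|h(p^\nu)|\,p^{\theta m-t}\ll p^{-(1-\theta)m-\eta(t-m)}\le p^{-(1-\theta)-\eta(t-1)}=p^{-1-\varepsilon-\eta(t-2)}.
\]
We use this for $t\ge2$. For $t=1$ we have $h(p^\nu)=f(p)p^{-r}-1$, and by \eqref{i} the term is $\ll p^{\theta-3/2}\le p^{-1-\varepsilon}$. At most $(t+1)^k$ vectors have $|\nu|=t$, and $\sum_{t\ge2}(t+1)^k2^{-\eta(t-2)}$ converges. Hence, by multiplicativity,
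\begin{equation}\label{W}
W=\prod_p\bigl(1+O(p^{-1-\varepsilon})\bigr),
\end{equation}
which is finite.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th1}}]
Let $s\in\{r,0\}$, and for $y>0$ put
\[
A(y)=\frac{s+1}{y^{s+1}}\sum_{j\le y}j^s.
\]
For $y\ge1$, comparison with an integral gives $\sum_{j\le y}j^s=y^{s+1}/(s+1)+O(y^s+1)$. Thus $A(y)=1+O(y^{-\theta})$, because $\theta\le\min(1,s+1)$. It follows that for \emph{every} $\bd\in\N^k$,
\begin{equation}\label{uniform}
\prod_{i=1}^kA(x/d_i)=1+O\bigl(([\bd]/x)^\theta\bigr).
\end{equation}
Indeed, if $\bd\le x$, then each factor is bounded and equals $1+O(([\bd]/x)^\theta)$. Otherwise the left side is $0$ and $[\bd]/x>1$.

Now insert \eqref{conv}, write $n_i=d_ij_i$ and apply \eqref{uniform} and Lemma \ref{Lem}:
\begin{equation}\label{main}
\begin{split}
\frac{(s+1)^k}{x^{k(s+1)}}\sum_{\bn\le x}F(\bn)\langle\bn\rangle^s
&=\sum_{\bd\in\N^k}\frac{h(\bd)}{\langle\bd\rangle}\prod_{i=1}^kA(x/d_i)\\
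&=\sum_{\bd\in\N^k}\frac{h(\bd)}{\langle\bd\rangle}+O(Wx^{-\theta}).
\end{split}
\end{equation}
The last series converges absolutely, so it equals $\prod_p\sum_\nu h(p^\nu)p^{-|\nu|}$. This is $C_{f,k}$, as we see by setting $X_1=\cdots=X_k=1/p$ in \eqref{hdef}, where the series converge absolutely by \eqref{local}. The choice $s=r$ gives \eqref{form1}, and $s=0$ gives \eqref{form2}.
\end{proof}

\begin{remark}
By \eqref{W}, $W\le\zeta(1+\varepsilon)^B\ll\varepsilon^{-B}$ for some $B=B(k,r,C)$. Taking $\varepsilon=1/\log x$ in \eqref{main} shows that, for large $x$, the factor $x^\varepsilon$ in the error terms can be replaced by $(\log x)^B$.
\end{remark}

\begin{proof}[Proof of Theorem {\rm\ref{Th2}}]
Take $F(\bn)=f([\bn]/\gcd(\bn))/\langle\bn\rangle^r$. This function is multiplicative, and $F(p^\nu)=f(p)p^{-r}$ for $|\nu|=1$, as before. The new value of $\eta$ satisfies $0<\eta\le\frac12$ and $-r\le\frac{k-1}{k}(1-\eta)$; in particular $\eta\le r+1$. Since $(k-1)\min\nu\le t-m$, condition \eqref{ii} gives
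\[
|F(p^\nu)|\le Cp^{-r(t-m+\min\nu)}\le Cp^{(1-\eta)(t-m)},
\]
which is \eqref{local}. These are the only properties of $F$ and $\eta$ used above. Hence \eqref{main} holds with $s=r$, and its Euler product is now $D_{f,k}$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{Cor}}]
The formula is \eqref{form1} with $\eta=r+1$. If $k=2$, then $F(\bn)=\gcd(\bn)^{-r}$, so by \eqref{conv} the function $h$ vanishes off the diagonal and $h(d,d)=d^{-r}\prod_{p\mid d}(1-p^r)>0$. For $s=r<0$ we have $0\le A(y)\le1$. Therefore $C_{f,2}$ exceeds the left side of \eqref{main} by
\[
\sum_{d=1}^\infty\frac{h(d,d)}{d^2}\bigl(1-A(x/d)^2\bigr)\ge\sum_{x<p\le2x}\frac{p^{-r}-1}{p^2}\gg\frac{x^{-r-1}}{\log x}\qquad(x\ge2),
\]
by Chebyshev's estimate $\pi(2x)-\pi(x)\gg x/\log x$. The error in the corollary thus has absolute value $\gg x^{r+1}/\log x$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BMR} A.~Bostan, A.~Marynych and K.~Raschel, On the least common multiple of several random integers, {\it J. Number Theory} {\bf 204} (2019), 113--133, arXiv:1901.03002.

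\bibitem{CG} S.~Chaubey and S.~Goel, Mean value estimates of gcd and lcm-sums, arXiv:2006.15856, 2020.

\bibitem{DE} P.~Diaconis and P.~Erd\H os, On the distribution of the greatest common divisor, in {\it A Festschrift for Herman Rubin}, IMS Lecture Notes Monogr. Ser. {\bf 45}, 2004, 56--61.

\bibitem{FF} J.~L.~Fern\'andez and P.~Fern\'andez, On the probability distribution of the gcd and lcm of $r$-tuples of integers, arXiv:1305.0536, 2013.

\bibitem{HeyT} R.~Heyman and L.~T\'oth, Estimates for $k$-dimensional spherical summations of arithmetic functions of the GCD and LCM, in {\it Number Theory in Memory of Eduard Wirsing}, Springer, Cham, 2023, 157--183, arXiv:2204.10074.

\bibitem{HT} T.~Hilberdink and L.~T\'oth, On the average value of the least common multiple of $k$ positive integers, {\it J. Number Theory} {\bf 169} (2016), 327--341, arXiv:1604.04508.

\bibitem{Kim} S.~Kim, On the distribution of the lcm of $k$-tuples and related problems, {\it Funct. Approx. Comment. Math.} {\bf 68} (2023), 19--39, arXiv:2102.05480.

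\bibitem{Ush} N.~Ushiroya, Mean-value theorems for multiplicative arithmetic functions of several variables, {\it Integers} {\bf 12} (2012), 989--1002.

\end{thebibliography}

\end{document}
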